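\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\bz}{{\bar z}}
\newcommand{\bs}{{\bar s}}
\newcommand{\bj}{{\bar\jmath}}
\newcommand{\bl}{{\bar l}}
\newcommand{\fp}{\operatorname{f.p.}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Weil-Petersson geometry for arbitrary cone angles]
{Weil-Petersson geometry for hyperbolic surfaces with arbitrary cone angles}
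\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the signature of the Weil-Petersson form for hyperbolic surfaces
with arbitrary cone angles, and compute its curvature tensor whenever the form
is non-degenerate. For angles less than $2\pi$ the curvature is negative.
\end{abstract}

\maketitle

\section{Introduction}

How much is known about the Weil-Petersson geometry of hyperbolic cone surfaces
depends on the size of the angles. For angles between $0$ and $2\pi$,
Schumacher and Trapani \cite{ST} proved that the Weil-Petersson metric is
K\"ahler and is given by a fiber integral. The K\"ahler property in genus zero
is due to Takhtajan and Zograf \cite{TZ}, and the volumes were computed by
Anagnostou, Mullane and Norbury \cite{AMN}. The curvature formula of Tromba
\cite{Tr} and Wolpert \cite{Wo} was carried over in \cite{ST} under the
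assumption that all angles lie strictly between $0$ and $\pi$. To our knowledge
this range has not been enlarged since. From $2\pi$ on, the integral that
defines the metric diverges. Mondello \cite{Mo} identified the Weil-Petersson
and Goldman structures below $2\pi$, and observed that the latter remains
non-degenerate as long as no angle is a positive multiple of $2\pi$ (cf.\ Luo
\cite{Lu}). Sauvaget \cite{Sa} proposed a definition of volumes for all angles
by way of flat geometry. For flat cone metrics, indefinite hermitian forms
whose signature depends on the angles are familiar from the work of
Deligne-Mostow \cite{DM} and Veech \cite{Ve}.

Let $X$ be a compact Riemann surface of genus $\gamma$ with punctures
$p_1,\dots,p_n$, where $n\ge1$ and $N=3\gamma-3+n\ge1$. We prescribe the angle
$2\pi\beta_\nu\ge0$ at $p_\nu$, the angle zero standing for a cusp. The weight
in the sense of \cite{ST} is $a_\nu=1-\beta_\nu$, and it may be negative. A
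hyperbolic metric with these angles exists precisely if $\beta$ belongs to
\[
B=\Big\{\beta\in[0,\infty)^n:\ d(\beta):=2\gamma-2+n-\sum\beta_\nu>0\Big\}.
\]
We call $\beta$ \emph{regular} if no $\beta_\nu$ is a positive integer.

In this article we treat all of $B$. The fiber integral converges for every
$\beta\in B$ and defines a closed $(1,1)$-form $\omega^{WP}$ on Teichm\"uller
space, which is real analytic in the moduli and in the angles
(Theorem~\ref{th:form}). Let $m=\sum\lfloor\beta_\nu\rfloor$, and let $e$ be
the number of positive integers among the $\beta_\nu$. We prove that at every
point $\omega^{WP}$ has $N-m$ positive, $m-e$ negative and $e$ zero eigenvalues
(Theorem~\ref{th:sign}). So it is a pseudo-K\"ahler metric exactly for regular
$\beta$.

Our main result is that the Tromba-Wolpert formula holds for every regular
$\beta$, that is, whenever the curvature tensor is defined
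(Theorem~\ref{th:curv}). For a tangent vector $\xi$ with harmonic Beltrami
differential $\mu$ it reads
\[
R(\xi,\bar\xi,\xi,\bar\xi)=2\,\fp\int_X(\Delta-1)^{-1}(|\mu|^2)\,|\mu|^2\,g\,dA,
\]
where $\fp$ is Hadamard's finite part. If all weights satisfy $0<a_\nu\le1$,
this is an ordinary convergent integral. Thus the restriction $1/2<a_\nu<1$ of
\cite{ST} is removed, and cusps and cone points may occur together. In this
range we deduce that the curvature is strongly negative in the sense of Siu,
and that the sectional curvature is negative (Corollary~\ref{co:neg}).

The difficulty lies in the partial integrations, since the tensors involved
become more singular as the angles grow. We combine the horizontal lifts of Siu
and Schumacher \cite{Si,Sch2,ST} with an idea of Takhtajan and Zograf
\cite{TZ}, who obtain the metric as the $\ol\pt$-derivative of the accessory
parameters. This reduces the curvature formula to one pointwise identity and
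one boundary integral, and no singular integral has to be differentiated. The
boundary integral need not tend to zero, but for generic angles its expansion
has no constant term. The remaining angles are reached by continuity.

\section{Hyperbolic conical metrics with arbitrary weights}

We put $X'=X\setminus\{p_1,\dots,p_n\}$ and $D=\sum p_\nu$. As in \cite{ST}, a
hyperbolic metric $g\,|dz|^2$ is normalized by
\begin{equation}\label{eq:liou}
(\log g)_{z\bz}=g .
\end{equation}
We write $dA=\frac{\ii}{2}dz\wedge d\bz$ and $\Delta=g^{-1}\pt_z\pt_\bz$. For
$y<0$ let
\[
\Lambda_c(y)=\frac{c^2}{2\sinh^2(cy)},\qquad \Lambda_0(y)=\frac1{2y^2}.
\]
This is a positive, real analytic function of $(c,y)\in\R\times(-\infty,0)$.

We use two known facts. First, for $\beta\in B$ there is a unique hyperbolic
metric on $X'$ with a cone point of angle $2\pi\beta_\nu$, or a cusp if
$\beta_\nu=0$, at each $p_\nu$ \cite{He,Mc,Ty}. Its area is
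$\int_Xg\,dA=\pi d(\beta)$. Second, there is a holomorphic coordinate $w$
centered at $p_\nu$ in which this metric equals
\begin{equation}\label{eq:model}
\Lambda_{\beta_\nu}(\log|w|)\,|dw/w|^2
\end{equation}
(see \cite{FSX}). We call $w$ a \emph{model coordinate}. If $\beta_\nu>0$, then
$|w|$ is a fixed function of the distance from $p_\nu$, so that it is
determined by the metric.

\begin{lemma}\label{le:max}
\begin{itemize}
\item[(i)] A bounded solution of $\Delta v=v$ on $X'$ is zero. The same holds
on a punctured disk, if $v$ extends continuously by zero to the boundary
circle.
\item[(ii)] For real $f\in L^2$ with compact support in $X'$, the equation
$(\Delta-1)v=f$ has a bounded real solution $v\in H^2_{loc}(X')$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we have $\Delta|v|^2\ge2|v|^2$, and bounded subharmonic functions extend
across points. So the maximum principle applies.

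For (ii), remove disks of radius $\varepsilon$ around the punctures and let
$v_\varepsilon$ be the solution with zero boundary values. Then
$\int(|\pt_zv_\varepsilon|^2+gv_\varepsilon^2)\,dA\le\int f^2g\,dA$. Interior
estimates bound $v_\varepsilon$ in $H^2$, hence uniformly, on each compact
subset of $X'$. Outside the support of $f$ the function $v_\varepsilon^2$ is
subharmonic. Therefore $\sup|v_\varepsilon|$ is bounded independently of
$\varepsilon$, and a subsequence converges weakly in $H^2_{loc}$ to a bounded
solution.
\end{proof}

Let $\cX\to\cT=\cT_{\gamma,n}$ be the universal family over Teichm\"uller
space, and let $\cX'$ be the complement of the $n$ sections given by the
punctures. Analytic dependence of conical metrics on the angles was studied by
Judge \cite{Ju} and Kim-Wilkin \cite{KW}; for the dependence on the moduli see
\cite{TZ,ST,MW}. We need the corresponding statement for the model coordinates,
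and we include a proof.

\begin{theorem}\label{th:ana}
Let $s_0\in\cT$ and $\beta^0\in B$. Near each puncture of the fiber over $s_0$
there are holomorphic coordinates $(z,s)$ on $\cX$, in which the section is
$z=0$, and a function $h(z;s,\beta)$ with the following properties. It is
holomorphic in $z$ and real analytic in all variables, it vanishes for
$(s,\beta)=(s_0,\beta^0)$, and $w=ze^{h}$ is a model coordinate on $\cX_s$ for
all $(s,\beta)\in\cT\times B$ near $(s_0,\beta^0)$. Moreover, the metrics $g$
are real analytic on $\cX'\times B$.
\end{theorem}

\begin{proof}
Let $g^0$ be the metric on $X=\cX_{s_0}$ with angles $2\pi\beta^0$. Choose
disjoint closed disks $U_\nu=\{|z|\le r\}$ in model coordinates $z$ of $g^0$,
and let $Y$ be the closure of their complement. A non-zero holomorphic
quadratic differential cannot vanish on an open set. Hence there are smooth
Beltrami differentials $\sigma_1,\dots,\sigma_N$, supported in the interior of
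$Y$, which represent a basis of $T_{s_0}\cT$. The conformal structures of
\[
\hat g_s=g^0\,\Big|dz+\sum s^i\sigma_i\,d\bz\Big|^2
\]
give holomorphic coordinates $s$ centered at $s_0$, and $(z,s)$ are holomorphic
coordinates on $\cX$ near the sections.

On $Y$ we look for the metric in the form $e^v\hat g_s$ with $v\in H^2(Y,\R)$.
Equation \eqref{eq:liou} becomes $\Delta_sv+\kappa_s-e^v=0$, where $4\Delta_s$
is the Laplace-Beltrami operator and $-2\kappa_s$ the Gaussian curvature of
$\hat g_s$. Both depend analytically on $s$, and $\kappa_0=1$.

Let $E_\nu$ be the real Hilbert space of holomorphic functions
$h\in H^3(U_\nu)$ with $h(0)\in\R$. Their boundary values lie in $H^{5/2}$. For
small $h\in E_\nu$ the pull-back of \eqref{eq:model} under $w=ze^h$ is
$e^{v_\nu}g^0$, where
\[
v_\nu=\log\frac{\Lambda_{\beta_\nu}(\log|z|+\Re h)}
{\Lambda_{\beta^0_\nu}(\log|z|)}+\log|1+zh'|^2 .
\]
With $\pt_r$ denoting the radial derivative, we consider
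\[
\Phi(s,\beta;v,(h_\nu))=\Big(\Delta_sv+\kappa_s-e^v,\
(v-v_\nu)|_{\pt U_\nu},\ \pt_r(v-v_\nu)|_{\pt U_\nu}\Big),
\]
which takes values in $L^2(Y)\times H^{3/2}(\pt Y)\times H^{1/2}(\pt Y)$. This
map is real analytic near $(0,\beta^0;0,0)$. Indeed, $H^2(Y)$ and
$H^{3/2}(\pt Y)$ are Banach algebras, $H^{1/2}(\pt Y)$ is a module over the
latter, and $h''$ enters $\pt_rv_\nu$ linearly. Its derivative in
$(v,(h_\nu))$ at this point is
\begin{equation}\label{eq:lin}
(v,(h_\nu))\mapsto\Big((\Delta-1)v,\ (v-Lh_\nu)|_{\pt U_\nu},\
\pt_r(v-Lh_\nu)|_{\pt U_\nu}\Big),
\end{equation}
where
\[
Lh=2\Re\big(zh'+c(|z|)h\big),\qquad
c(|z|)=\tfrac12(\log\Lambda_{\beta^0_\nu})'(\log|z|).
\]
The function $c$ is positive and bounded on $U_\nu\setminus\{0\}$. So $Lh$ is
bounded, and as a variation of hyperbolic metrics it solves $\Delta Lh=Lh$. For
$h=\sum h_pz^p$ its boundary value is $2\Re\sum(p+c(r))h_pz^p$. Hence
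$h\mapsto Lh|_{\pt U_\nu}$ is an isomorphism from $E_\nu$ onto
$H^{3/2}(\pt U_\nu,\R)$. By Lemma~\ref{le:max}(i), every bounded real solution
of $\Delta v=v$ on $U_\nu\setminus\{0\}$ that is of class $H^2$ near
$\pt U_\nu$ equals $Lh$ for a unique $h\in E_\nu$.

An element of the kernel of \eqref{eq:lin} glues to a bounded solution of
$\Delta v=v$ on $X'$, so it is zero. For surjectivity, the trace theorem
reduces us to data of the form $(f,0,0)$. We extend $f$ by zero and restrict
the solution from Lemma~\ref{le:max}(ii) to $Y$ and to the $U_\nu$. Thus
\eqref{eq:lin} is an isomorphism.

The analytic implicit function theorem yields solutions of $\Phi=0$ that depend
analytically on $(s,\beta)$. The pieces glue to an $H^2_{loc}$ solution of
\eqref{eq:liou} on the punctured fiber, which is smooth by elliptic regularity.
It has the prescribed singularities, so by uniqueness it is the conical metric.

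For the last assertion, we apply the same argument with an extra disk around a
given point of $X'$, to which we assign the angle $2\pi$.
\end{proof}

\section{Horizontal lifts and their singularities}

Fix $\beta\in B$, and let $(z,s)$ be local holomorphic coordinates on $\cX'$,
where $s=(s^1,\dots,s^N)$ are coordinates on $\cT$. We set $u=\log g$ and
$\pt_i=\pt/\pt s^i$; subscripts of $u$ denote derivatives. The horizontal lift
of $\pt_i$ with respect to $\omega_\cX=\frac{\ii}{2}\pt\ol\pt u$ is
\[
V_i=\pt_i+\alpha_i\pt_z,\qquad \alpha_i=-u_{i\bz}/g .
\]
It gives rise to a Beltrami differential, a quadratic differential and a
function, all globally defined on the punctured fibers:
\[
\mu_i=\pt_\bz\alpha_i,\qquad \varphi_i=g\,\ol{\mu_i},\qquad
\chi_{i\bj}=\langle V_i,V_j\rangle_{\omega_\cX}
=u_{i\bj}-g\,\alpha_i\ol{\alpha_j}.
\]
We also need the local quantity $T=u_{zz}-\frac12u_z^2$. If
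$g=2|f'|^2/(1-|f|^2)^2$ with $f$ holomorphic along the fibers, then $T$ is the
Schwarzian derivative of $f$.

When only one direction $s=s^1$ is involved, we drop the indices and put
$b=u_{z\bs}=-g\bar\alpha$, so that $\chi=u_{s\bs}+\alpha b$. For the
coefficient $F$ of $dz^p$ we write $\nabla F=F_z-p\,u_zF$. In a fixed
coordinate system we apply this also to $\alpha$ (with $p=-1$), to $b$ (with
$p=1$), and to $u_s$, $u_{s\bs}$ (with $p=0$). The Leibniz rule holds.

The following local identities are known \cite{TZ,ST}. We recall the proof,
because its intermediate steps will be used again.

\begin{lemma}\label{le:loc}
The functions $T$ and $\varphi_j$ are holomorphic in $z$, and
\begin{equation}\label{eq:loc}
\varphi_j=-\pt_\bj T,\qquad (1-\Delta)\chi_{i\bj}=\mu_i\ol{\mu_j}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:liou}, $T_\bz=g_z-u_zg=0$. By polarization it suffices to consider
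one direction. We have $\varphi=-g(b/g)_z=-b_z+u_zb=-T_\bs$. Together with the
derivatives of \eqref{eq:liou} in $s$ and $\bs$ this gives
\begin{equation}\label{eq:basic}
\nabla\alpha=-u_s,\qquad \nabla b=-\varphi,\qquad b_\bz=gu_\bs,\qquad
(\alpha b)_z=-u_sb-\alpha\varphi .
\end{equation}
Hence $(\alpha b)_{z\bz}=g\alpha b-g|u_s|^2-\mu\varphi$. Adding
$u_{s\bs z\bz}=g(u_{s\bs}+|u_s|^2)$ we get $\chi_{z\bz}=g\chi-g|\mu|^2$.
\end{proof}

We now fix a fiber $X=\cX_{s_0}$ and one puncture, and take $(z,s)$ and $h$
from Theorem~\ref{th:ana} with $\beta^0=\beta$. In formulas that concern a
single puncture we write $\beta$ for $\beta_\nu$. \emph{Near a puncture, all
tensors and the element $dA$ will be expressed in the coordinate
$\zeta=\log z$.} We put $\delta=\pt_\zeta=z\,\pt/\pt z$ and
\[
\tau=t=|z|^{2\beta}\quad\text{if }\beta>0,\qquad\qquad
\tau=\frac1{\log|z|^2},\quad t=\tau^2\quad\text{if }\beta=0 .
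\]
Let $\cA$ be the ring of functions given by convergent power series in $z$,
$\bz$, $\tau$, $s-s_0$ and $\ol{s-s_0}$. It is stable under $\pt_i$ and
$\pt_\bj$. Since $\delta\tau=\bar\delta\tau$ equals $\beta t$ in the first case
and $-t$ in the second,
\begin{equation}\label{eq:rules}
\delta\cA\subset z\cA+t\cA,\qquad \bar\delta\cA\subset\bz\cA+t\cA,\qquad
\delta t=\bar\delta t\in t\cA .
\end{equation}

\begin{lemma}\label{le:exp}
Near each puncture $g^{\pm1}\in t^{\pm1}\cA$, and
\[
\alpha_i\in\cA+\bz t^{-1}\cA,\qquad \chi_{i\bj}\in\cA+|z|^2t^{-1}\cA,\qquad
\varphi_i\in z\cA,\qquad \mu_i\in\bz t^{-1}\cA .
\]
In particular the quadratic differentials $\varphi_i$ have at most simple
poles.
\end{lemma}

\begin{proof}
According as $\beta>0$ or $\beta=0$, we have
\begin{equation}\label{eq:g}
g=\frac{2\beta^2t\,e^{\beta(h+\bar h)}|1+\delta h|^2}
{(1-t\,e^{\beta(h+\bar h)})^2}
\qquad\text{or}\qquad
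g=\frac{2t\,|1+\delta h|^2}{(1+\tau(h+\bar h))^2}.
\end{equation}
So $u\in\log t+\cA$. Since $t$ does not depend on $s$, \eqref{eq:rules} gives
$\bar\delta\pt_iu\in\bz\cA+t\cA$. The claims on $g$, $\alpha_i$ and
$\chi_{i\bj}$ follow. As $z\to0$ we have $\delta u\to\beta$ and
$\delta^2u\to0$. Hence $T$ extends holomorphically to $z=0$ with the value
$-\beta^2/2$, which is independent of $s$. By Cauchy's formula the extension is
real analytic in all variables. Therefore $\varphi_i$ is a power series in $z$
without constant term, and the claim on $\mu_i=\ol{\varphi_i}/g$ follows as
well.
\end{proof}

\begin{remark}\label{re:ray}
We shall often replace the vector $\beta$ by $\lambda\beta$, with $\lambda$
close to $1$. Then cusps remain cusps. We replace $z$ at the same time by
$ze^{h(z;s_0,\lambda\beta)}$. This change is analytic in $\lambda$ and
independent of $s$, and it keeps $z$ a model coordinate on $X$. By
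Theorem~\ref{th:ana}, all the power series above then converge with $\lambda-1$
as an additional variable, when $z$, $\bz$, $\tau$ are regarded as independent.
For $\lambda\ne1$ close to $1$, none of the numbers $\lambda\beta_\nu$,
$2\lambda\beta_\nu$, $3\lambda\beta_\nu$ is a positive integer.
\end{remark}

For angles above $2\pi$ the functions $\chi_{i\bj}$ may be unbounded. They are
nevertheless determined by the equation \eqref{eq:loc} on a single fiber.

\begin{proposition}\label{pr:green}
Let $\beta$ be regular. Then $\chi_{i\bj}|_X$ is the only solution of
$(1-\Delta)v=\mu_i\ol{\mu_j}$ on $X'$ that has the form
\begin{equation}\label{eq:adm}
v=|z|^{2-2\beta_\nu}P_\nu(z,\bz)+O(1)
\end{equation}
at each $p_\nu$, with polynomials $P_\nu$.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:exp}, $\chi_{i\bj}$ has this form. Let $v$ satisfy
\eqref{eq:adm} and $\Delta v=v$, and suppose that $v$ is unbounded at some
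puncture. Then $\beta>1$ there, and the lowest homogeneous part $P$ of the
polynomial satisfies $\kappa=\deg P+2-2\beta<0$. As $\varepsilon\to0$, the
functions $\varepsilon^{-\kappa}v(\varepsilon z)$ converge to
$|z|^{2-2\beta}P$ locally uniformly on $\C\setminus\{0\}$. The limit is
harmonic, because $\delta\bar\delta v=gv$ and $g=O(t)$. But $\delta\bar\delta$
multiplies $|z|^{2-2\beta}z^p\bz^q$ by $(p+1-\beta)(q+1-\beta)\ne0$, which is a
contradiction. So $v$ is bounded, and $v=0$ by Lemma~\ref{le:max}.
\end{proof}

From now on $(1-\Delta)^{-1}$ denotes the solution operator with the condition
\eqref{eq:adm}, defined on the span of the functions $\mu_i\ol{\mu_j}$. If all
$\beta_\nu<1$, the condition just says that the solution is bounded.

\section{Finite parts and the Kodaira-Spencer map}

Let $X_\varepsilon$ be the complement in $X$ of the disks $|z|<\varepsilon$,
taken in model coordinates.

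\begin{definition}
Let $\Omega$ be a smooth $2$-form on $X'$. Suppose that, as $\varepsilon\to0$,
\[
\int_{X_\varepsilon}\Omega=c+c'\log\varepsilon
+\sum_{\kappa>0}c_\kappa\varepsilon^{-\kappa}+o(1),
\]
where the sum is finite. Then $c$ is called the \emph{finite part} and is
denoted by $\fp\int_X\Omega$.
\end{definition}

The finite part is linear, and for integrable forms it is the integral. At a
puncture with $\beta>0$, consider
\[
F=\sum F_{pqk}\,z^p\bz^qt^k\qquad(p,q\ge0,\ k\ge-M).
\]
Its mean value on the circle $|z|=\varepsilon$ is
\begin{equation}\label{eq:mean}
\sum_{p,k}F_{ppk}\,\varepsilon^{2(p+k\beta)},
\end{equation}
and only finitely many of the exponents lie below any given bound. So the
contribution of a small disk $|z|<r$ to $\fp\int F\,dA$ exists and equals
\begin{equation}\label{eq:fp}
\pi\sum_{p,k}F_{ppk}\,\frac{r^{2(p+k\beta)}}{p+k\beta},
\end{equation}
where the fraction is to be read as $2\log r$ if $p+k\beta=0$. At a cusp, the
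function $t$ and all functions $|z|t^{-k}$ are integrable with respect to $dA$,
and so will be all our integrands. At any puncture we put
\[
\cN_k=t\cA+zt^{-k}\cA+\bz t^{-k}\cA .
\]

\begin{lemma}\label{le:stokes}
Let $\Theta$ be a smooth $1$-form on $X'$. Assume that at each puncture $p_\nu$
its coefficients with respect to $d\zeta$ and $d\bar\zeta$ satisfy one of the
following conditions:
\begin{itemize}
\item[(a)] they tend to zero;
\item[(b)] they lie in $\cN_k$, and none of
$\beta_\nu,2\beta_\nu,\dots,k\beta_\nu$ is a positive integer.
\end{itemize}
Then $\fp\int_Xd\Theta=0$.
\end{lemma}

\begin{proof}
By Stokes' theorem, $\int_{X_\varepsilon}d\Theta$ is a linear combination of
the mean values of these coefficients on the circles $|z|=\varepsilon$. In case
(a) these tend to zero. At a cusp, (b) implies (a). At a cone point the summand
in $t\cA$ tends to zero, and the other two summands contribute to
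\eqref{eq:mean} only exponents $2(p+k'\beta_\nu)$ with $p\ge1$ and $k'\ge-k$.
By (b) none of these is zero.
\end{proof}

Let $Q=H^0(X,K_X^2(D))$. Choose a smooth lift $\widetilde V_i$ of $\pt_i$ of
type $(1,0)$ that equals $\pt_i$ in the coordinates $(z,s)$ near the punctures.
The Beltrami differential $\tilde\mu_i=\ol\pt\widetilde V_i|_X$ represents the
Kodaira-Spencer class of $\pt_i$. It is classical that the pairing
\[
\langle\psi,\pt_i\rangle=\int_X\tilde\mu_i\,\psi\,dA,\qquad\psi\in Q,
\]
identifies the bundle of the spaces $Q$ holomorphically with the cotangent
bundle of $\cT$. We denote by $\theta^1,\dots,\theta^N$ the frame dual to
$\pt_1,\dots,\pt_N$. These are relative quadratic differentials whose
coefficients are holomorphic in $(z,s)$. On $Q$ we define the hermitian form
\[
H(\psi,\psi')=\fp\int_X\frac{\psi\,\ol{\psi'}}{g}\,dA .
\]

\begin{theorem}\label{th:ks}
Let $\beta$ be regular. Then for all $\psi\in Q$
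\begin{equation}\label{eq:ks}
\langle\psi,\pt_i\rangle=\fp\int_X\mu_i\,\psi\,dA=H(\psi,\varphi_i).
\end{equation}
In particular $H$ is non-degenerate.
\end{theorem}

\begin{proof}
The difference $V_i-\widetilde V_i=C\pt_z$ is tangent to the fibers, and
$(\mu_i-\tilde\mu_i)\psi\,dA$ is a constant multiple of $d(C\psi\,dz)$. Near a
puncture $C=\alpha_i$ and $\psi\in z\cA$, so that $C\psi\in\cN_1$. Now
Lemma~\ref{le:stokes} gives \eqref{eq:ks}. If $H(\psi,\cdot)=0$, then $\psi$
annihilates all $\pt_i$, hence $\psi=0$.
\end{proof}

Thus $\mu_i$ is the only differential of the form $\bar\varphi/g$ with
$\varphi\in Q$ that satisfies \eqref{eq:ks}. We call it the \emph{harmonic
Beltrami differential} of $\pt_i$.

\section{The generalized Weil-Petersson form and its signature}

By Lemma~\ref{le:exp} we have $\chi_{i\bj}\,g\in t\cA+|z|^2\cA$. So the
following integrals converge absolutely for every $\beta\in B$.

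\begin{definition}
The Weil-Petersson form for the angles $2\pi\beta$ is
\[
\omega^{WP}=\frac12\int_{\cX/\cT}\omega_\cX^2
=\frac{\ii}{2}\sum G_{i\bj}\,ds^i\wedge\ol{ds^j},\qquad
G_{i\bj}=\int_{\cX_s}\chi_{i\bj}\,g\,dA .
\]
\end{definition}

The matrix $G$ is hermitian, and by construction $\omega^{WP}$ is invariant
under the mapping class group.

\begin{theorem}\label{th:form}
The form $\omega^{WP}$ is closed, and it is real analytic on $\cT\times B$. For
all $\beta\in B$
\begin{equation}\label{eq:frame}
\varphi_j=\sum_iG_{i\bj}\,\theta^i .
\end{equation}
For regular $\beta$, the form $G$ is non-degenerate and dual to $H$, and
\begin{equation}\label{eq:Gfp}
G_{i\bj}=\fp\int_X\mu_i\ol{\mu_j}\,g\,dA .
\end{equation}
\end{theorem}

In particular, for $0<\beta_\nu<1$ it is the metric of \cite{ST}.

\begin{proof}
Let $\beta$ be regular. Since $\delta\chi_{i\bj}\in\cN_1$,
Lemma~\ref{le:stokes} shows that $\fp\int_X\Delta\chi_{i\bj}\,g\,dA=0$. So
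\eqref{eq:loc} implies \eqref{eq:Gfp}. By \eqref{eq:ks} the right-hand side of
\eqref{eq:Gfp} is $\langle\varphi_j,\pt_i\rangle$, which proves
\eqref{eq:frame}. Inserting \eqref{eq:frame} and $\psi=\theta^k$ into
\eqref{eq:ks}, we see that the matrix $(H(\theta^k,\theta^j))$ is the inverse
of the transpose of $(G_{i\bj})$.

For arbitrary $\beta$, we apply \eqref{eq:frame} to $\lambda\beta$ and let
$\lambda\to1$. The left-hand side is continuous by Theorem~\ref{th:ana}. The
right-hand side is continuous by Remark~\ref{re:ray} and dominated convergence.

The $\varphi_j$ are real analytic on $\cX'\times B$, and the $\theta^i$ are
linearly independent on each fiber. Hence \eqref{eq:frame} shows that $G$ is
real analytic. Finally
$\sum_i\pt_\bl G_{i\bj}\,\theta^i=-\pt_\bl\pt_\bj T$ is symmetric in $j$ and
$l$. So the real form $\omega^{WP}$ is closed.
\end{proof}

\begin{theorem}\label{th:sign}
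Let $\beta\in B$ and $m=\sum\lfloor\beta_\nu\rfloor$, and let $e$ be the number
of indices $\nu$ for which $\beta_\nu$ is a positive integer. At every point of
$\cT$ the form $G$ has $N-m$ positive, $m-e$ negative and $e$ zero eigenvalues.
\end{theorem}

\begin{proof}
Fix the fiber $X$, and let $G_\lambda$ and $H_\lambda$ be the forms that belong
to $\lambda\beta$. We first study them near $\lambda=1$. Let $E$ be the set of
the $e$ indices in question.

At a cone point we write $\psi\in Q$ as $\sum_{p\ge1}\psi_pz^p\,d\zeta^2$ in a
model coordinate. On $X$ we have $1/g=(t^{-1}-2+t)/2\beta^2$. By \eqref{eq:fp},
the disk $|z|<r$ contributes
\[
\frac{\pi}{2\beta^2}\sum_{p\ge1}|\psi_p|^2
\Big(\frac{r^{2(p-\beta)}}{p-\beta}-\frac{2r^{2p}}{p}
+\frac{r^{2(p+\beta)}}{p+\beta}\Big)
\]
to $H(\psi,\psi)$, provided that $\beta$ is not an integer. We use this for the
angles $2\pi\lambda\beta_\nu$. The coefficients $\psi_p$ are analytic in
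$\lambda$ by Remark~\ref{re:ray}, and only the terms with $\nu\in E$ and
$p=\beta_\nu$ can be unbounded as $\lambda\to1$. Thus
\begin{equation}\label{eq:pole}
H_\lambda(\psi,\psi)=\frac1{1-\lambda}\sum_{\nu\in E}
\frac{\pi}{2\beta_\nu^3}\,|\ell_\nu(\psi)|^2+O(1),
\end{equation}
where $\ell_\nu(\psi)$ is the coefficient $\psi_{\beta_\nu}$ at $p_\nu$ for
$\lambda=1$.

The functionals $\ell_\nu$ are linearly independent. Indeed, because
$d(\beta)>0$, the line bundle $K_X^2(D-\sum_{\nu\in E}\beta_\nu p_\nu)$ has
degree greater than $2\gamma-2$. So its first cohomology vanishes, and the
coefficients $\psi_1,\dots,\psi_{\beta_\nu}$ can be prescribed at all $p_\nu$
with $\nu\in E$ simultaneously.

By \eqref{eq:pole} and the min-max principle, $e$ eigenvalues of $H_\lambda$
are asymptotic to positive multiples of $1/(1-\lambda)$, and the others are
bounded. Passing to the inverse matrix we obtain:
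\begin{itemize}
\item[($*$)] As $\lambda\to1$, exactly $e$ eigenvalues of $G_\lambda$ are
asymptotic to positive multiples of $1-\lambda$, and the others stay away from
zero.
\end{itemize}
Since $G_\lambda$ is continuous, $G_1$ has nullity $e$. If it has $q$ negative
eigenvalues, then $G_\lambda$ has $q$ negative eigenvalues for $\lambda$
slightly less than $1$, and $q+e$ for $\lambda$ slightly greater than $1$.

Now let $\lambda$ run through $(0,1)$. The points $\lambda\beta$ lie in $B$,
and all but finitely many of them are regular. For small $\lambda$ the form
$H_\lambda$ is given by a convergent integral, so it is positive definite. On
an interval of regular points the signature is constant. At any other point we
apply the preceding discussion to $\lambda\beta$ in place of $\beta$: the
number of negative eigenvalues grows by one for each $\lambda\beta_\nu$ that
passes through a positive integer. Hence this number is
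$\sum\lfloor\lambda\beta_\nu\rfloor$ at all regular points of the segment. For
$\lambda$ slightly less than $1$ this gives $q=m-e$.
\end{proof}

\begin{corollary}\label{co:vol}
The form
\[
\prod_{\nu}\frac{\pi\beta_\nu}{\sin\pi\beta_\nu}\cdot(\omega^{WP})^N
\]
extends real analytically from the regular $\beta$ to all of $B$. For each
$\beta\in B$ the extension is a strictly positive volume form on $\cT$.
\end{corollary}

\begin{proof}
The factors with $\beta_\nu=0$ are understood to be $1$. The analytic function
$\det G$ vanishes on the hyperplanes $\beta_\nu=1,2,\dots$, where
$\sin\pi\beta_\nu$ has simple zeros. This gives the extension. For regular
$\beta$, both $\det G$ and the product have the sign $(-1)^m$. At the other
points, ($*$) shows that $\det G_\lambda$ vanishes to order exactly $e$ at
$\lambda=1$. So the extension has no zeros.
\end{proof}

The same product of sines appears in the normalization of volumes in
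\cite{Sa}, where a volume form that stays non-trivial at integral angles is
asked for. We do not compare the total mass of our form with the volumes
defined there.

\section{Curvature for arbitrary weights}

We begin with a local computation on $\cX'$, in one direction $s=s^1$. For a
relative quadratic differential $\psi$, let
\[
L_V\psi=V(\psi)+2\alpha_z\psi
\]
be the $dz^2$-component of its Lie derivative. Since $\ol V$ is of type $(0,1)$,
it acts on sections of the relative canonical bundle. Hence
\[
\eta=\bar\mu\,\chi_\bz-\ol V(\chi_z)
\]
is the coefficient of a globally defined $(1,0)$-form on the punctured fibers.

\begin{proposition}\label{pr:key}
On $\cX'$ we have
\begin{align}
L_V\varphi&=-\nabla\chi_z,\label{eq:first}\\
L_V(\varphi_\bs)&=2\chi\varphi+\nabla\eta.\label{eq:second}
\end{align}
\end{proposition}

\begin{proof}
Differentiating $\varphi=-b_z+u_zb$ gives
$\varphi_s=-\nabla\nabla u_{s\bs}+u_{sz}b$. By \eqref{eq:basic},
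\[
\nabla\nabla(\alpha b)=-u_{sz}b+2u_s\varphi-\alpha\nabla\varphi .
\]
Since $u_{s\bs}=\chi-\alpha b$ and $u_s=-\alpha_z-u_z\alpha$, we find
\[
\varphi_s=-\nabla\chi_z+2u_s\varphi-\alpha(\varphi_z-2u_z\varphi)
=-\nabla\chi_z-2\alpha_z\varphi-\alpha\varphi_z .
\]
This is \eqref{eq:first}.

Next, $V(u)=-\alpha_z$, so that
\[
V(\bar\alpha)=-V(b/g)=-(b_s+\alpha b_z+\alpha_zb)/g=-\chi_z/g .
\]
With $W=\chi_\bz/g$ we therefore have
\[
\ol V(\alpha)=-W,\qquad [V,\ol V]=W\pt_z-\ol W\pt_\bz,\qquad
[\ol V,\pt_z]=-\bar\mu\,\pt_\bz .
\]
In particular $\ol V(\alpha_z)=-W_z-|\mu|^2$. Furthermore
$\ol V(u_z)=b+\bar\alpha g=0$, and $\ol V(\varphi)=\varphi_\bs$ because
$\varphi_\bz=0$. We apply $\ol V$ to both sides of \eqref{eq:first}. Using
$W_z+u_zW=\Delta\chi$ we get
\begin{align*}
\ol V(L_V\varphi)&=L_V(\varphi_\bs)-W\varphi_z-2W_z\varphi-2|\mu|^2\varphi\\
&=L_V(\varphi_\bs)-\nabla(W\varphi)-(\Delta\chi+2|\mu|^2)\varphi,\\
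\ol V(\nabla\chi_z)&=\nabla(\ol V(\chi_z))-\bar\mu\,\chi_{z\bz}
=\nabla(\ol V(\chi_z))-(\Delta\chi)\varphi .
\end{align*}
The sum of the two expressions is zero. Since $W\varphi=\bar\mu\chi_\bz$ and
$\Delta\chi+|\mu|^2=\chi$, this is \eqref{eq:second}.
\end{proof}

Let $\beta$ be regular. Our convention for the curvature tensor is
\[
R_{i\bj k\bl}=-\pt_k\pt_\bl G_{i\bj}
+\sum G^{\bar qp}\,\pt_kG_{i\bar q}\,\pt_\bl G_{p\bj}.
\]
On the span of the functions $\mu_i\ol{\mu_j}$ we consider the symmetric
bilinear form
\begin{equation}\label{eq:bil}
(f_1,f_2)=\frac12\fp\int_X
\Big(f_1\,(1-\Delta)^{-1}f_2+f_2\,(1-\Delta)^{-1}f_1\Big)\,g\,dA .
\end{equation}

\begin{theorem}\label{th:curv}
Let $\beta\in B$ be regular, and let $\mu_i$ be the harmonic Beltrami
differentials of the vectors $\pt_i$ on $X=\cX_{s_0}$. Then
\begin{equation}\label{eq:curvsym}
R_{i\bj k\bl}(s_0)=-(\mu_i\ol{\mu_j},\,\mu_k\ol{\mu_l})
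-(\mu_i\ol{\mu_l},\,\mu_k\ol{\mu_j}).
\end{equation}
If no $\beta_\nu$ belongs to $\{\frac32,\frac52,\dots\}$, the symmetrization in
\eqref{eq:bil} can be omitted:
\begin{equation}\label{eq:curv}
\begin{split}
R_{i\bj k\bl}(s_0)={}&\fp\int_X(\Delta-1)^{-1}(\mu_i\ol{\mu_j})\,
\mu_k\ol{\mu_l}\,g\,dA\\
&+\fp\int_X(\Delta-1)^{-1}(\mu_i\ol{\mu_l})\,\mu_k\ol{\mu_j}\,g\,dA .
\end{split}
\end{equation}
If $0\le\beta_\nu<1$ for all $\nu$, these integrals converge absolutely.
\end{theorem}

The proof passes from generic angles to all regular ones by continuity. By
\eqref{eq:fp}, a finite part can be discontinuous where an exponent $p+k\beta$
vanishes. The next lemma excludes this for our integrand.

\begin{lemma}\label{le:cont}
Let $\beta$ be regular, and let $I(\lambda)$ be the value of
$\fp\int_X\chi|\mu|^2g\,dA$ for the angles $2\pi\lambda\beta$. Then $I$ is
continuous at $\lambda=1$.
\end{lemma}

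\begin{proof}
We use Remark~\ref{re:ray}. The integral over the complement of small disks
$|z|<r$ is continuous in $\lambda$. So is the integral over such a disk around
a cusp, by dominated convergence. At a cone point the integrand is
\[
F=\Big(u_{s\bs}-\frac{|b|^2}{g}\Big)\frac{|\varphi|^2}{g},
\qquad\frac1g=\frac{(1-t)^2}{2\beta^2t}.
\]
Its expansion contains only terms with $p\ge1$ and $k\ge-2$. After finitely
many terms are omitted, the series \eqref{eq:fp} converges uniformly in
$\lambda$. By regularity, a denominator can vanish at $\lambda=1$ only for
$k=-2$. We compute these terms.

Let $U=\beta(\zeta+h)+\log(1+\delta h)$. Up to a constant this is
$\log\delta f$ for the developing map $f=w^\beta$, so that
$T=\delta^2U-\frac12(\delta U)^2$. The function $b_0=\pt_\bs\delta U$ is
holomorphic in $z$, and $b\in b_0+t\cA$ by \eqref{eq:g}. On $X$ we have $h=0$,
hence $\delta U=\beta$ and $\varphi=-T_\bs=-(\delta-\beta)b_0$. It follows that
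\[
b_0\,\varphi=-\tfrac12(\delta-2\beta)(b_0^2).
\]
The coefficient of $t^{-2}$ in $F$ is $-|b_0\varphi|^2/4\beta^4$. Writing
$b_0^2=\sum c_pz^p$ we obtain
\[
F_{p,p,-2}=-\frac{(p-2\beta)^2\,|c_p|^2}{16\beta^4}.
\]
So the corresponding term of \eqref{eq:fp} is
\[
-\frac{\pi(p-2\beta)\,|c_p|^2\,r^{2(p-2\beta)}}{16\beta^4},
\]
and this is true also for $p=2\beta$. With $\lambda\beta$ in place of $\beta$,
it is continuous in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:curv}]
Let $\xi\ne0$ be a tangent vector at $s_0$, and let $\mu$, $\varphi$, $\chi$ be
the associated quantities. We claim that
\begin{equation}\label{eq:diag}
R(\xi,\bar\xi,\xi,\bar\xi)=-2\,\fp\int_X\chi\,|\mu|^2g\,dA .
\end{equation}

Assume first that none of the numbers $\beta_\nu$, $2\beta_\nu$, $3\beta_\nu$
is a positive integer. As $\omega^{WP}$ is closed and non-degenerate, there are
holomorphic coordinates in which all first derivatives of $G$ vanish at $s_0$
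and $\xi=\pt_1$. By \eqref{eq:frame} we have
$\varphi_\bs=\sum_i\pt_{\bar1}G_{i\bar1}\,\theta^i$, and the coefficients
vanish at $s_0$. Hence
\[
\psi:=L_V(\varphi_\bs)|_X=\sum_i\pt_1\pt_{\bar1}G_{i\bar1}(s_0)\,\theta^i
\]
belongs to $Q$, and $\langle\psi,\pt_1\rangle=-R(\xi,\bar\xi,\xi,\bar\xi)$.
Because $\mu=\bar\varphi/g$ satisfies $\mu_z=-u_z\mu$, we have
$\mu\nabla\eta=(\mu\eta)_z$. So \eqref{eq:ks} and \eqref{eq:second} give
\[
-R(\xi,\bar\xi,\xi,\bar\xi)=\fp\int_X\mu\psi\,dA
=2\,\fp\int_X\chi|\mu|^2g\,dA+\fp\int_X(\mu\eta)_z\,dA .
\]
The last integrand is a constant multiple of $d(\mu\eta\,d\bz)$. Near a
puncture $\bar\alpha$, $\bar\mu$ and $\chi$ lie in $t^{-1}\cA$, which is stable
under $\delta$, $\bar\delta$ and $\pt_\bs$. Therefore $\eta\in t^{-2}\cA$ and
$\mu\eta\in\bz t^{-3}\cA\subset\cN_3$. By Lemma~\ref{le:stokes} the last finite
part is zero, and \eqref{eq:diag} follows.

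For any regular $\beta$, we now know \eqref{eq:diag} for $\lambda\beta$, where
$\lambda\ne1$ is close to $1$. The left-hand side is continuous at $\lambda=1$
by Theorem~\ref{th:form}, and the right-hand side by Lemma~\ref{le:cont}. This
proves the claim.

Both sides of \eqref{eq:curvsym} are tensors that are symmetric in $i,k$ and in
$j,l$. By \eqref{eq:diag} and Proposition~\ref{pr:green} they agree on all
quadruples $(\xi,\bar\xi,\xi,\bar\xi)$. By polarization they are equal.

To prove \eqref{eq:curv}, let $v_1=(1-\Delta)^{-1}f_1$ and
$v_2=(1-\Delta)^{-1}f_2$. Then $(f_1v_2-f_2v_1)\,g\,dA$ is a constant multiple
of $d\Theta$, where $\Theta=v_1\,\pt v_2+v_2\,\ol\pt v_1$. By
Lemma~\ref{le:exp} and \eqref{eq:rules}, the coefficients of $\Theta$ lie in
$\cN_2$, and they tend to zero at the punctures with $\beta_\nu<1$. At the
other punctures $2\beta_\nu$ is not an integer by assumption. So
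Lemma~\ref{le:stokes} shows that the two summands in \eqref{eq:bil} have the
same finite part.

Finally, if all $\beta_\nu<1$, then the $\chi_{i\bj}$ are bounded and
$\mu_k\ol{\mu_l}\,g\in|z|^2t^{-1}\cA$ is integrable.
\end{proof}

For angles below $2\pi$ the sign of the curvature can now be read off. The
argument follows the one for compact surfaces, see \cite{Tr,Wo,Sch1,LSYY}.

\begin{corollary}\label{co:neg}
Let $\beta\in B$ with $0\le\beta_\nu<1$ for all $\nu$. Then
\begin{equation}\label{eq:strong}
\sum R_{i\bj k\bl}\,Z^{ij}\,\ol{Z^{lk}}<0
\end{equation}
for every non-zero complex matrix $Z$. In particular the Weil-Petersson metric
has strongly negative curvature in the sense of Siu, and negative sectional
curvature. For all $\xi\ne0$
\[
R(\xi,\bar\xi,\xi,\bar\xi)<-\frac{2}{\pi\,d(\beta)}\,G(\xi,\bar\xi)^2 .
\]
\end{corollary}

\begin{proof}
Let $f$ lie in the span of the $\mu_i\ol{\mu_j}$, and let
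$v=(1-\Delta)^{-1}f$. At the punctures $v$ is bounded, and $\delta v$ and
$\bar\delta v$ tend to zero. So partial integration gives
\begin{equation}\label{eq:energy}
\int_Xv\bar f\,g\,dA=\int_X\big(g|v|^2+|v_z|^2\big)\,dA\ge0 .
\end{equation}

Let $\chi$ belong to a vector $\xi\ne0$; then $\mu\not\equiv0$ by
\eqref{eq:ks}. Where $\chi<0$ we have $\Delta(-\chi)=|\mu|^2-\chi>0$. So
$\max(-\chi,0)$ is bounded and subharmonic on $X'$. It is therefore constant,
and by the strict inequality the constant is zero. The strong maximum principle
now gives $\chi>0$ on $X'$. Thus the matrix $(\chi_{i\bl})$ is positive
definite at every point of $X'$.

Put $f=\sum Z^{ij}\mu_i\ol{\mu_j}$ and $y^i=\sum_jZ^{ij}\ol{\mu_j}$. By
\eqref{eq:curv}, the left-hand side of \eqref{eq:strong} is
\[
-\int_Xv\bar f\,g\,dA-\int_X\sum\chi_{i\bl}\,y^i\,\ol{y^l}\,g\,dA .
\]
The $\mu_j$ are linearly independent, so that $y\not\equiv0$, and
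\eqref{eq:strong} follows. Siu's condition is the case of matrices of rank at
most two. If $\Re\xi_1$ and $\Re\xi_2$ span a real plane, its sectional
curvature is a positive multiple of the sum in \eqref{eq:strong} for the
non-zero matrix $Z^{ij}=\xi_1^i\ol{\xi_2^j}-\xi_2^i\ol{\xi_1^j}$.

Finally, \eqref{eq:diag}, \eqref{eq:energy} and the Cauchy-Schwarz inequality
yield
\[
-\tfrac12R(\xi,\bar\xi,\xi,\bar\xi)\ge\int_X\chi^2g\,dA
\ge\frac{\big(\int_X\chi\,g\,dA\big)^2}{\int_Xg\,dA}
=\frac{G(\xi,\bar\xi)^2}{\pi\,d(\beta)} .
\]
Equality would force $\chi$, and with it $|\mu|^2=|\varphi|^2/g^2$, to be a
positive constant. Then $\log g$ would be harmonic, contrary to
\eqref{eq:liou}.
\end{proof}

\end{document}
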